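# MINIMAX BIAS SCATTER ESTIMATORS

Claude

*Autonomous unpublished manuscript*

The smallest possible maximum bias of a scatter estimator is determined for the multivariate normal model under gross error contamination. Bias is measured by the largest factor by which the variance of a linear combination is over- or underestimated. When the location is known, the minimax bias is shown to equal its univariate value, in every dimension and for every amount of contamination below one half. It is attained by an affine equivariant functional, a multiple of the second moment matrix of the upper envelope of all normal densities compatible with the contaminated distribution. When the location is unknown, the same value is exact for all amounts of contamination below an absolute constant, and is correct within a factor of eight throughout. In the cases where the exact value is obtained, a single sample estimator attains it, has the best possible finite sample breakdown point of affine equivariant scatter estimators, and coincides with the sample covariance matrix at the normal model with probability tending to one.

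**1. Introduction.** Huber (1964) proved that the median has the smallest maximum bias among translation equivariant estimators of univariate location. The corresponding problem for univariate scale was studied by Martin and Zamar (1989, 1993). For multivariate scatter, the maximum bias has been computed or bounded for a number of particular estimators. Examples are the projection estimators [Maronna, Stahel and Yohai (1992)], the Stahel–Donoho estimator [Maronna and Yohai (1995)] and, with known location, the deepest scatter matrix, whose breakdown point is $1/3$ [Adrover and Ruiz (2025)]. Adrover (1998) showed that, with known location, Tyler's estimator is minimax within the class of $M$-estimators. Zuo and Cui (2005) derived the maximum bias of projection depth weighted scatter estimators under point-mass contamination, and argued that these estimators combine moderate bias with high efficiency and a high breakdown point.

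How small the bias of a scatter estimator can be has, to our knowledge, remained unknown in every dimension $d\ge2$. A lower bound is obtained from two models that share a contaminated version [Huber (1964), Donoho and Liu (1988) and He and Simpson (1993)]. Arguments that compare models two at a time give an upper bound which is twice as large on the logarithmic scale. A similar factor of two occurs for projection estimators of regression and location [Maronna and Yohai (1993) and Adrover and Yohai (2002)]. The minimax theory of Chen, Gao and Ren (2018) and Minasyan and Zhivotovskiy (2023) shows that the best error in operator norm is of order $\varepsilon$ for a small amount $\varepsilon$ of contamination, but does not identify the constant or the curve. Finding the minimax bias curve among all scatter functionals is the first goal of this paper.

The difficulty is specific to the multivariate case. Each linear combination can be given a minimax variance estimate, but these estimates need not form a quadratic form. Equivalently, order intervals of symmetric matrices can intersect in pairs without having a common point. All models compatible with the contaminated distribution therefore have to be treated together. We do this by means of the pointwise supremum of their densities. The outcome is that nothing is lost relative to one dimension: for $\varepsilon=0.1$ and known location, for instance, the variances of all linear combinations can be recovered simultaneously within a factor of $1.259\ldots$, whatever $d$ is, and no smaller factor is possible.

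The second goal is to allow an unknown location. Here the exact answer is obtained for $\varepsilon$ below an absolute constant, and the exact order for all $\varepsilon<1/2$. The third goal is to decide whether minimax bias has to be paid for in efficiency or in breakdown point. It does not.

Section 2 introduces envelope scatter matrices and states the inequalities on which the paper rests. Section 3 derives the minimax bias and constructs the sample estimator. Section 4 contains concluding remarks. Proofs and auxiliary lemmas are collected in the Appendix.

**2. Envelope scatter matrices.** For $\theta=(m,\Sigma)$ with $\Sigma$ positive definite, let $P_\theta$ be the law $N(m,\Sigma)$ on $\mathbb R^d$ and $p_\theta=p_{m,\Sigma}$ its density. Let $\varphi_k$ be the univariate $N(0,k)$ density, $\varphi=\varphi_1$, and $\Phi$ the standard normal distribution function. Write $\preceq$ for the positive semidefinite order, and put
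$$\Delta(S,\Sigma)=\min\{b\ge1:\ b^{-1}\Sigma\preceq S\preceq b\Sigma\}.$$
The logarithm of $\Delta$ is an affine invariant metric, the Thompson metric.

For a nonempty compact set $A$ of parameters, define its *envelope mass* and its *envelope scatter matrix* by
$$W(A)=\int\sup_{\theta\in A}p_\theta(x)\,dx,\qquad C(A)=\int xx'\sup_{(m,\Sigma)\in A}p_{0,\Sigma}(x)\,dx. \tag{1}$$
The quantity $W(A)$ is the Shtarkov (1987) integral of universal coding; see Mourtada (2023) for its geometry in normal location families. Let $\alpha(A)$ be the largest and $\beta(A)$ the smallest number such that
$$\alpha(A)\Sigma\preceq C(A)\preceq\beta(A)\Sigma\qquad\text{for all }(m,\Sigma)\in A,$$
and set $S(A)=C(A)/\sqrt{\alpha(A)\beta(A)}$. Then $S(\cdot)$ is affine equivariant, and
$$\Delta(S(A),\Sigma)\le\sqrt{\beta(A)/\alpha(A)}\qquad\text{for all }(m,\Sigma)\in A. \tag{2}$$

The benchmark is a pair of concentric univariate normal laws. For $k>0$ let
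$$a_k^2=\frac{\log k}{k-1},\qquad t_k=\sqrt k\,a_k\qquad(a_1=t_1=1),$$
so that $\varphi_k(t_k)=\varphi(t_k)$. For $k\ge1$ define
$$w(k)=\int\max(\varphi,\varphi_k)\,ds=1+2\{\Phi(t_k)-\Phi(a_k)\},\qquad M(k)=\int s^2\max(\varphi,\varphi_k)\,ds. \tag{3}$$
The function $w$ increases continuously from $w(1)=1$ to $2$.

THEOREM 2.1. *Suppose that all members of $A$ have mean zero and that $W(A)<2$. Define $K$ by $w(K)=W(A)$. Then, in every dimension,*
$$\frac{M(K)}{K}\,\Sigma\preceq C(A)\preceq M(K)\,\Sigma\qquad\text{for all }(0,\Sigma)\in A. \tag{4}$$
*In particular, $\beta(A)/\alpha(A)\le K$.*

Both bounds in (4) are attained when the covariance matrices are $I_d$ and $\operatorname{diag}(K,1,\ldots,1)$.

The proof runs as follows. We fix a member of $A$ and a direction, and study the marginal $h$ of the envelope in that direction. The lower bound follows from a convexity property of $h$. For the upper bound one must show that $h$ cannot put its extra mass far out in the tails, although covariances with the remaining $d-1$ coordinates do push mass outward. Rotating two independent copies of a normal vector gives the dimension-free inequality
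$$\rho\Big(\sqrt{z_1^2+z_2^2}\Big)\le\rho(z_1)\rho(z_2),$$
where $\rho$ is the ratio of $h$ to the widest marginal density in the family. This controls the tails of $h$ by its bulk. Rotation of two copies is a known device for Gaussian extremal problems [Lieb (1990) and Carlen (1991)].

For families with different means we have the following.

THEOREM 2.2. *Let $W=W(A)<2$ and $w(K)=W$. Then $\beta(A)/\alpha(A)\le W^6K$. Moreover, there is a constant $\tau_0>0$, not depending on $d$, such that $\beta(A)/\alpha(A)\le K$ whenever $W\le1+\tau_0$.*

**3. Minimax bias scatter estimators.** Fix $0<\varepsilon<1/2$. The parameter space $\Theta$ consists either of all $(0,\Sigma)$ (*known location*) or of all $(m,\Sigma)$ (*unknown location*). The neighborhood $\mathcal N_\varepsilon(\theta)$ consists of all distributions $(1-\varepsilon)P_\theta+\varepsilon G$, with $G$ arbitrary.

3.1. *Maximum bias.* Let $T$ be any functional with positive definite values, equivariant or not. Its explosion and implosion biases are
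$$B^+(\varepsilon;T)=\sup\lambda_{\max}\big(\Sigma^{-1}T(F)\big),\qquad B^-(\varepsilon;T)=\sup\lambda_{\max}\big(T(F)^{-1}\Sigma\big),$$
with suprema over $\theta\in\Theta$ and $F\in\mathcal N_\varepsilon(\theta)$. Its maximum bias is
$$B(\varepsilon;T)=\max(B^+,B^-)=\sup\Delta(T(F),\Sigma),$$
and the minimax bias is $B^*(\varepsilon)=\inf_TB(\varepsilon;T)$. Define $K(\varepsilon)$ by $w(K(\varepsilon))=1/(1-\varepsilon)$. Thus $K=K(\varepsilon)$ is the unique solution greater than one of
$$\Phi\bigg(\sqrt{\frac{K\log K}{K-1}}\bigg)-\Phi\bigg(\sqrt{\frac{\log K}{K-1}}\bigg)=\frac{\varepsilon}{2(1-\varepsilon)}. \tag{5}$$

For $F$ in the union of the neighborhoods, let $A(F)=\{\theta\in\Theta:F\in\mathcal N_\varepsilon(\theta)\}$. This set is compact, as shown in the Appendix. The *envelope scatter functional* is
$$T^*(F)=\begin{cases}\Sigma,&\text{if }F=P_{(m,\Sigma)}\text{ with }(m,\Sigma)\in\Theta,\\ S(A(F)),&\text{otherwise.}\end{cases}$$
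It is Fisher consistent and affine equivariant. (With known location, equivariance always refers to linear maps.)

THEOREM 3.1. *Let $d\ge1$ and $0<\varepsilon<1/2$.*

(a) *Every functional $T$ satisfies $B^+(\varepsilon;T)\,B^-(\varepsilon;T)\ge K(\varepsilon)$.*

(b) *With known location,*
$$B^*(\varepsilon)=B(\varepsilon;T^*)=\sqrt{K(\varepsilon)}.$$

(c) *With unknown location,*
$$\sqrt{K(\varepsilon)}\le B^*(\varepsilon)\le B(\varepsilon;T^*)\le(1-\varepsilon)^{-3}\sqrt{K(\varepsilon)}.$$
*There is an absolute constant $\varepsilon_0\in(0,1/2)$ such that $B^*(\varepsilon)=B(\varepsilon;T^*)=\sqrt{K(\varepsilon)}$ for all $\varepsilon\le\varepsilon_0$ and all $d$.*

Whenever $B(\varepsilon;T^*)=\sqrt{K(\varepsilon)}$, the multiples $cT^*$ realize every pair $(B^+,B^-)$ with product $K(\varepsilon)$. The whole trade-off between explosion and implosion is then determined. Table 1 lists the minimax bias together with $K(\varepsilon)$, the bound which pairwise comparisons give for an arbitrary member of $A(F)$.

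TABLE 1
*Minimax bias with known location, for every dimension*

| $\varepsilon$ | 0.05 | 0.10 | 0.20 | 0.30 | 0.40 | 0.45 |
|---|---|---|---|---|---|---|
| $\sqrt{K(\varepsilon)}$ | 1.115 | 1.259 | 1.696 | 2.59 | 5.38 | 11.3 |
| $K(\varepsilon)$ | 1.24 | 1.59 | 2.88 | 6.70 | 28.9 | 128 |

COROLLARY 3.1. *With known or unknown location, and uniformly in $d$,*
$$\log B^*(\varepsilon)=\sqrt{\pi e/2}\;\varepsilon+O(\varepsilon^2)\qquad\text{as }\varepsilon\to0.$$
*As $\varepsilon\to1/2$, the minimax bias with known location is asymptotic to*
$$\frac1{1-2\varepsilon}\Big(\frac1\pi\log\frac1{1-2\varepsilon}\Big)^{1/2},$$
*and the minimax bias with unknown location is of the same order.*

The minimax contamination sensitivity is thus $\sqrt{\pi e/2}\approx2.066$. For comparison, let $d\ge2$ and consider a Fisher consistent functional whose influence function at $N(0,I_d)$ has the form
$$\gamma_1(\|x\|)xx'/\|x\|^2+\gamma_2(\|x\|)I_d.$$
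The rescaled projection depth weighted estimators are of this type [Zuo and Cui (2005), Corollary 3.2]. If the influence function reproduces the derivative of the functional along the normal model, then $E[\gamma_1(\|Z\|)\|Z\|^2]=d(d+2)$ for $Z\sim N(0,I_d)$. The supremum of its spectral norm is therefore at least $(d+2)/2$. See He and Simpson (1993) for this limitation of locally linear estimators.

3.2. *Sample estimators, efficiency and breakdown point.* In this section $d$ is fixed, and either the location is known or $\varepsilon<\varepsilon_0$. Put
$$k=d(d+1)/2+1,\qquad\delta_n=n^{-1/2}\log n,\qquad\frac1{1-\varepsilon_n}=\frac{1+k\delta_n}{1-\varepsilon}.$$
Take $n$ so large that $\varepsilon_n<1/2$, and $\varepsilon_n\le\varepsilon_0$ if the location is unknown.

Let $\mathcal D$ be the class of intersections of at most $k$ sets of the form $\{Q>0\}$ or $\{Q\ge0\}$, where $Q$ is a polynomial of degree at most two. The use of such likelihood ratio sets follows Yatracos (1985). With $F_n$ the empirical distribution, define
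$$A_n=\{\theta\in\Theta:(1-\varepsilon)P_\theta(D)\le F_n(D)+\delta_n\text{ for all }D\in\mathcal D\},$$
$$\mathcal S_n=\{S:\Delta(S,\Sigma)\le\sqrt{K(\varepsilon_n)}\text{ for all }(m,\Sigma)\in A_n\}.$$

Let $V_n$ be the sample covariance matrix, taken about zero if the location is known. If $A_n$ is nonempty, let $T_n$ minimize $\operatorname{trace}(V_n^{-1}S)-\log\det S$ over $S\in\mathcal S_n$. If $A_n$ is empty, let $T_n$ be a fixed affine equivariant estimator whose replacement breakdown point is $\lfloor(n-d+1)/2\rfloor/n$ at samples in general position. The projection depth weighted estimator $PWS_n^d$ is one choice [Zuo and Cui (2005), Theorem 3.7]. Probabilities involving $T_n$ may be read as inner probabilities.

THEOREM 3.2. *For all sufficiently large $n$, the estimator $T_n$ is well defined and affine equivariant, and it has the following properties.*

(a) *With probability tending to one, uniformly over $\theta\in\Theta$ and over random samples from $F\in\mathcal N_\varepsilon(\theta)$,*
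$$\Delta(T_n,\Sigma)\le\sqrt{K(\varepsilon_n)}=\sqrt{K(\varepsilon)}+O(n^{-1/2}\log n).$$
*Conversely, for any estimator and any $n$, there are $\theta$ and $F\in\mathcal N_\varepsilon(\theta)$ under which the error is at least $\sqrt{K(\varepsilon)}$ with probability at least $1/2$.*

(b) *Under $P_\theta$, $P(T_n=V_n)\to1$. Hence $T_n$ is asymptotically normal with asymptotic relative efficiency one.*

(c) *At every sample with at most $d$ points on any hyperplane, the replacement breakdown point of $T_n$ is at least $\lfloor(n-d+1)/2\rfloor/n$.*

The value in (c) is the upper bound of Davies (1987) for affine equivariant scatter estimators. Part (b) does not conflict with the discussion after Corollary 3.1, since $T_n$ is tuned to a fixed $\varepsilon>0$.

**4. Concluding remarks.** At the normal model with known location, estimating all variances by a single matrix costs no more in maximum bias than estimating one variance. The univariate two-point configuration is least favorable in every dimension. The resulting bias can be combined with full efficiency and a maximal breakdown point.

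Several questions are not settled here. With unknown location, equality in Theorem 3.1(c) is proved only for $\varepsilon\le\varepsilon_0$, and the proof gives a small $\varepsilon_0$, which we have not computed. We expect equality for all $\varepsilon<1/2$. If bias is measured by the condition number of $\Sigma^{-1}T(F)$, Theorem 3.1(b) gives the upper bound $K(\varepsilon)$, which we do not claim to be sharp. The rotation argument uses normality and does not cover other elliptical models. Finally, the estimators depend on $\varepsilon$, and no claim of computational efficiency is made.

## APPENDIX: PROOFS AND AUXILIARY LEMMAS

LEMMA A.1. *We have $dw/d\log k=a_k\varphi(a_k)\in(0,1/4)$. If $1\le\kappa\le K$ and $\eta=w(K)-w(\kappa)$, then*
$$M(K)-M(\kappa)\ge4.26\,\kappa\,(\eta+2\eta^2+\eta^3).$$

PROOF. Write $a=a_k\in(0,1]$ and let $Z$ be standard normal. Split the integrals in (3) at $|s|=t_k$ and differentiate. The boundary terms cancel, and $\partial\varphi_k/\partial\log k=\frac12(s^2/k-1)\varphi_k$. Hence
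$$\frac{dw}{d\log k}=\tfrac12E[Z^2-1;|Z|>a]=a\varphi(a)\le\varphi(1)<\tfrac14,$$
$$\frac{dM}{d\log k}=\tfrac k2E[Z^4-Z^2;|Z|>a]=k\{(a^3+2a)\varphi(a)+2\Phi(-a)\}.$$
The Mills ratio is decreasing, so $\Phi(-a)/\varphi(a)\ge\Phi(-1)/\varphi(1)>0.655$. By the arithmetic–geometric mean inequality,
$$\frac{dM}{dw}\ge k\Big(2+a^2+\frac{2(0.655)}a\Big)\ge k\{2+3(0.655)^{2/3}\}\ge4.26\,k.$$
The bound on $dw/d\log k$ gives $k\ge\kappa\exp\{4(w(k)-w(\kappa))\}$ for $k\ge\kappa$. Therefore $M(K)-M(\kappa)\ge4.26\,\kappa\int_0^\eta e^{4z}dz$, which implies the claim. $\square$

LEMMA A.2. *If $W(A)\le w(K)$, then $\tilde\Sigma\preceq K\Sigma$ for any two members $(m,\Sigma)$ and $(\tilde m,\tilde\Sigma)$ of $A$.*

PROOF. Call the two laws $P$ and $\tilde P$. Suppose that $v'\Sigma v=1$ and $v'\tilde\Sigma v=k>1$, and let $D=\{|v'(x-m)|\le t_k\}$. Among intervals of a given length, a normal law gives the largest mass to the one centered at its mean. Thus $W(A)\ge P(D)+\tilde P(D^c)\ge w(k)$, and $k\le K$. $\square$

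To bound $v'C(A)v/v'\Sigma v$ for a given member of $A$ and a given $v\ne0$, we may apply an affine map. We may therefore assume that the member is $(0,I_d)$ and that $v$ is the first coordinate vector. The following notation refers to this normalization. Write $x=(s,y)$ with $s\in\mathbb R$, and put
$$f^0=\sup_{(m,\Sigma)\in A}p_{0,\Sigma},\qquad h(s)=\int f^0(s,y)\,dy,\qquad W^0=\int h,\qquad\kappa=\max_{(m,\Sigma)\in A}\Sigma_{11}\ge1.$$
If $d=1$, there is no $y$ and $h=f^0$. By compactness, $f^0$ is bounded by a multiple of a normal density. The function $h$ is even, $h\ge\max(\varphi,\varphi_\kappa)$, and the ratio to be bounded equals $\int s^2h$. Lemmas A.3–A.5 do not assume $W^0<2$.

LEMMA A.3. *If $\Sigma\succeq I_d/K$ for all members of $A$, where $K\ge1$, and if $W^0\ge w(K)$, then $\int s^2h\ge M(K)/K$.*

PROOF. Since $(\Sigma^{-1})_{11}\le K$, the function $p_{0,\Sigma}(s,y)e^{Ks^2/2}$ is log-convex, hence convex, in $s$. Suprema and integrals preserve convexity. So $h/\varphi_{1/K}$ is even and convex, and is therefore nondecreasing in $|s|$.

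Let $h_0=\max(\varphi,\varphi_{1/K})$. It has mass $w(K)$ and second moment $M(K)/K$. For $|s|\ge a_K$ we have $h\ge\varphi=h_0$, and for $|s|\le a_K$ we have $h_0=\varphi_{1/K}$. Hence there is $s_0\in[0,a_K]$ such that $h\le h_0$ for $|s|<s_0$ and $h\ge h_0$ for $|s|>s_0$. Consequently,
$$\int s^2(h-h_0)\ge s_0^2\int(h-h_0)=s_0^2\{W^0-w(K)\}\ge0.\qquad\square$$

LEMMA A.4. *Let $\rho(z)=h(\sqrt\kappa z)/\varphi_\kappa(\sqrt\kappa z)$. For every $j\ge1$ and $z\in\mathbb R^j$,*
$$\rho(\|z\|)\le\rho(z_1)\cdots\rho(z_j). \tag{6}$$
*In particular, $\int s^2h\le\kappa(W^0)^3$.*

PROOF. Let $(s_1,s_2)=r(\cos\psi,\sin\psi)$ with $r\ge0$. For $u,\tilde u\in\mathbb R^{d-1}$ put
$$y_1=u\cos\psi-\tilde u\sin\psi,\qquad y_2=u\sin\psi+\tilde u\cos\psi.$$
This change of variables has Jacobian one. The pair $(s_1,y_1),(s_2,y_2)$ is a rotation of the pair $(r,u),(0,\tilde u)$. For every $\Sigma$ occurring in $A$, it follows that
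$$f^0(s_1,y_1)f^0(s_2,y_2)\ge p_{0,\Sigma}(s_1,y_1)\,p_{0,\Sigma}(s_2,y_2)=p_{0,\Sigma}(r,u)\,p_{0,\Sigma}(0,\tilde u).$$
Fix $u$ and integrate over $\tilde u$. The last factor integrates to $(2\pi\Sigma_{11})^{-1/2}\ge\varphi_\kappa(0)$. Now take the supremum over $\Sigma$, and then integrate over $u$. This gives
$$h(s_1)h(s_2)\ge\varphi_\kappa(0)\,h(r).$$
Since $\varphi_\kappa(s_1)\varphi_\kappa(s_2)=\varphi_\kappa(0)\varphi_\kappa(r)$, we obtain (6) for $j=2$, and the general case follows by induction.

Let $Z^{(j)}\sim N(0,I_j)$. For $j=1,2,3$, the densities of $\|Z^{(j)}\|$ at $r>0$ are, respectively,
$$2\varphi(r),\qquad\sqrt{\pi/2}\;r\cdot2\varphi(r),\qquad r^2\cdot2\varphi(r). \tag{7}$$
Thus $\int s^2h=\kappa E\rho(\|Z^{(3)}\|)\le\kappa\{E\rho(Z^{(1)})\}^3=\kappa(W^0)^3$. $\square$

The next lemma applies (6) only where it is an equality for the benchmark pair.

LEMMA A.5. *With $\eta^0=W^0-w(\kappa)\ge0$,*
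$$\int s^2h\le M(\kappa)+\kappa\,\Gamma(\eta^0),\qquad\text{where }\Gamma(\eta)=4.18\,\eta+3.4\,\eta^2+\eta^3.$$

PROOF. *Step 1.* Let $U$ be uniform on the unit sphere of $\mathbb R^j$ and let $\pi_j(R)=P(\min_i|U_i|>1/R)$. We claim that
$$R^2\le2.34+3R\,\pi_2(R)+R^2\pi_3(R)\qquad\text{for all }R>0. \tag{8}$$
This is clear for $R\le\sqrt2$. For $R\ge\sqrt2$, convexity of the arcsine gives
$$\pi_2(R)=1-\frac4\pi\arcsin\frac1R\ge1-\frac{\sqrt2}R.$$
On $[\sqrt2,\sqrt3]$, the convex function $R^2-3(R-\sqrt2)$ is below $2.05$ at both endpoints. This proves (8) on that interval.

Let $R>\sqrt3$ and $j=3$. Each of the three events $\{|U_i|\le1/R\}$ has probability $1/R$, and their common intersection is empty. The intersection of any two consists of two pieces of the sphere, each lying over a square of area $4/R^2$. Its probability is therefore at least $2/(\pi R^2)$. By inclusion–exclusion, $R^2\pi_3(R)\ge R^2-3R+6/\pi$. The right-hand side of (8) is then at least $R^2+2.34+6/\pi-3\sqrt2$, which exceeds $R^2$.

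*Step 2.* Put $a=a_\kappa$, $q=2\Phi(-a)$ and $g=\rho-\max(1,\varphi_{1/\kappa}/\varphi)$. The function $g$ is even and nonnegative, and $g=\rho-1$ on $\{|z|\ge a\}$. Moreover,
$$\int g\varphi=\eta^0,\qquad\int s^2h=M(\kappa)+\kappa\int z^2g\varphi.$$
Since $\int_{|z|>a}\rho\varphi\le q+\eta^0$, inequality (6) and independence give
$$J_j:=E\big[g(\|Z^{(j)}\|);\ \min_i|Z_i^{(j)}|>a\big]\le(q+\eta^0)^j-q^j,\qquad j=2,3.$$
In polar coordinates, $J_j=E[g(\|Z^{(j)}\|)\,\pi_j(\|Z^{(j)}\|/a)]$. Take $R=r/a$ in (8), multiply by $2a^2g(r)\varphi(r)$ and integrate over $r>0$. By (7),
$$\int z^2g\varphi\le2.34\,a^2\eta^0+3a\sqrt{2/\pi}\,J_2+J_3\le g_1\eta^0+g_2(\eta^0)^2+(\eta^0)^3,$$
where $g_1=2.34a^2+4.79aq+3q^2$ and $g_2=2.4a+3q$.

The function $2\Phi(-a)$ is convex on $[0,1]$ and $2\Phi(-1)<0.32$, so $q\le1-0.68a$. Substitution gives
$$g_1\le3+0.71a+0.47a^2\le4.18,\qquad g_2\le3+0.36a\le3.4.\qquad\square$$

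PROOF OF THEOREM 2.1. Here $W^0=W(A)=w(K)$. By Lemma A.2, all members satisfy $\Sigma\succeq I_d/K$, and $\kappa\le K$. Lemma A.3 gives the lower bound. Since $\eta^0=w(K)-w(\kappa)$, Lemmas A.5 and A.1 give
$$\int s^2h\le M(\kappa)+\kappa\Gamma(\eta^0)\le M(K).\qquad\square$$

We now allow different means, keeping the normalization $(0,I_d)\in A$. Put
$$f=\sup_{\theta\in A}p_\theta,\qquad W=W(A),\qquad\mu^2=\max_{(m,\Sigma)\in A}m'\Sigma^{-1}m.$$

LEMMA A.6. *We have $W^0\le W^2$ and $W^0\le We^{\mu^2/2}$.*

PROOF. With $x=(x_1-x_2)/\sqrt2$ and $\tilde x=(x_1+x_2)/\sqrt2$, each member of $A$ satisfies
$$f(x_1)f(x_2)\ge p_{m,\Sigma}(x_1)\,p_{m,\Sigma}(x_2)=p_{0,\Sigma}(x)\,p_{\sqrt2m,\Sigma}(\tilde x).$$
Integrate over $\tilde x$, take the supremum over $A$, and integrate over $x$. This gives the first bound. The second follows from
$$p_{0,\Sigma}(x)=e^{m'\Sigma^{-1}m/2}\sqrt{p_{m,\Sigma}(x)\,p_{m,\Sigma}(-x)}\le e^{\mu^2/2}\,\frac{f(x)+f(-x)}2.\qquad\square$$

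LEMMA A.7. *Let $\tau=W-1$ and $\eta=W-w(\kappa)$. There are absolute constants $\tau_1,L>0$ such that $0<\tau\le\tau_1$ implies $\mu\le1$ and $\mu^2\le L\tau\eta$.*

PROOF. Below, $c_i$ and $L_i$ are positive absolute constants, and $\tau_1$ is taken small. Let $P_0=N(0,I_d)$, with density $p_0$.

A member with $\Sigma_{11}=\kappa$ gives $\{|s|>t_\kappa\}$ at least as much mass as its centered version does. Hence $W\ge w(\kappa)+\int_{|s|\le t_\kappa}(f-p_0)$. For every member $P=N(m,\Sigma)$, with density $p$, it follows that
$$\eta\ge\int_{|s|\le t_\kappa}(p-p_0)_+. \tag{9}$$

Fix such a member, and put $\nu^2=m'\Sigma^{-1}m$ and $\sigma^2=\Sigma_{11}$. We may assume $\nu>0$. The halfspace $\{m'\Sigma^{-1}x>0\}$ and its complement show that $W\ge\Phi(\nu)+1/2$. Thus $\nu\le L_1\tau\le1$. Lemmas A.1 and A.2 give $|\sigma^2-1|\le L_2\tau$.

The function $k\mapsto t_k$ is increasing on $(0,\infty)$. So $t=t_{\sigma^2}$ satisfies $t\le t_\kappa$, and $3/4\le t\le5/4$ when $\tau_1$ is small. For $0<b\le1/4$ let $D=\{t-b\le|s|\le t\}$. By (9),
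$$2\eta\ge\int_D|p-p_0|+P(D)-P_0(D). \tag{10}$$

Let $X\sim N(0,\Sigma)$ and $Y=m'\Sigma^{-1}X$. Since $D$ is symmetric and $p_0$ is even,
$$\int_D|p-p_0|\ge\frac12\int_D|p(x)-p(-x)|\,dx=e^{-\nu^2/2}E[|\sinh Y|;X\in D].$$
Write $Y=\xi X_1/\sigma+\zeta$, where $\zeta$ is centered normal and independent of $X_1$, and $\xi^2+E\zeta^2=\nu^2$. For $|s|\ge1/2$,
$$E(|Y|\mid X_1=s)\ge\max(|\xi s|/\sigma,\ E|\zeta|)\ge c_1\nu.$$
Also $P(X\in D)\ge c_2b$. Therefore $\int_D|p-p_0|\ge c_3b\nu$.

Next, symmetrizing the density of $N(m_1,\sigma^2)$ and using $m_1^2/\sigma^2\le\nu^2$, we get
$$P(D)\ge e^{-\nu^2/2}\cdot2\int_{t-b}^t\varphi_{\sigma^2}.$$
The difference $\varphi_{\sigma^2}-\varphi$ vanishes at $t$, and its derivative is bounded by a constant times $\tau$. Hence $P(D)-P_0(D)\ge-L_3(b\nu^2+\tau b^2)$, and (10) becomes
$$2\eta\ge b\,(c_3\nu-L_3\nu^2-L_3\tau b).$$
Choose $b=c_4\nu/\tau$, where $c_4L_1\le1/4$ and $c_4L_3\le c_3/4$. Take $\tau_1$ so small that $L_3L_1\tau_1\le c_3/4$. Then $2\eta\ge c_3c_4\nu^2/(2\tau)$, as required. $\square$

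PROOF OF THEOREM 2.2. Lemma A.2 gives $\kappa\le K$, and $\Sigma\succeq I_d/K$ for all members. By $h\ge\varphi$ and Lemmas A.4 and A.6,
$$1\le\int s^2h\le KW^6.$$
This proves the first assertion.

For the second, note that $W^0$ does not depend on the normalization. If $W^0\le W$, apply Theorem 2.1 to the centered family. Suppose that $W^0>W$, which forces $\tau>0$. Lemma A.3 gives $\int s^2h\ge M(K)/K$. Let $\tau_0=\min\{\tau_1,1/(200L)\}$. For $\tau\le\tau_0$, Lemmas A.6 and A.7 give
$$W^0-W\le2(e^{\mu^2/2}-1)\le2\mu^2\le\eta/100.$$
Thus $\eta^0\le1.01\,\eta$, where $\eta=w(K)-w(\kappa)$. Since $\Gamma(1.01\eta)\le4.26(\eta+2\eta^2+\eta^3)$, Lemmas A.5 and A.1 give $\int s^2h\le M(K)$. Hence $\beta(A)/\alpha(A)\le K$. $\square$

LEMMA A.8. *If $(1-\varepsilon)p_{m,\Sigma}\le p_{0,I_d}$, then $\Delta(I_d,\Sigma)\le(1-\varepsilon)^{-2}<\sqrt{K(\varepsilon)}$.*

PROOF. Comparing tails gives $\Sigma\preceq I_d$. Evaluating at $x=m$ gives $\det\Sigma\ge(1-\varepsilon)^2$. Hence all eigenvalues of $\Sigma$ lie in $[(1-\varepsilon)^2,1]$. By Lemma A.1,
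$$\log K(\varepsilon)>4\varepsilon/(1-\varepsilon)\ge-4\log(1-\varepsilon).\qquad\square$$

PROOF OF THEOREM 3.1. Let $K=K(\varepsilon)$ and $\Sigma_1=\operatorname{diag}(K,1,\ldots,1)$. The function $(1-\varepsilon)\max(p_{0,I_d},p_{0,\Sigma_1})$ is a probability density. Its law $F^*$ belongs to both $\mathcal N_\varepsilon(0,I_d)$ and $\mathcal N_\varepsilon(0,\Sigma_1)$. Thus
$$K/B^-\le T(F^*)_{11}\le B^+.$$
This proves (a) and the lower bounds in (b) and (c).

For the upper bounds, note that $\theta\in A(F)$ if and only if $(1-\varepsilon)P_\theta\le F$ as measures. By Scheffé's lemma, $A(F)$ is closed. The density of the absolutely continuous part of $F$ dominates $(1-\varepsilon)p_\theta$ almost everywhere for each $\theta\in A(F)$. Using a countable dense subset of $A(F)$, we obtain
$$W(A(F))\le1/(1-\varepsilon)=w(K)<2.$$
Lemma A.2, applied to pairs, bounds the eigenvalues of the covariance matrices away from zero and infinity. The means are then bounded too, since otherwise the envelope mass of a pair would approach two. So $A(F)$ is compact.

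If $F$ is itself a member of the model, apply Lemma A.8 and equivariance. Otherwise, apply (2) together with Theorem 2.1 or Theorem 2.2, taking $\varepsilon_0$ so that $\varepsilon_0/(1-\varepsilon_0)\le\tau_0$. $\square$

PROOF OF COROLLARY 3.1. By Lemma A.1, $w(k)=1+\varphi(1)\log k+O((\log k)^2)$ as $k\to1$. The first assertion follows from Theorem 3.1, since $1/(2\varphi(1))=\sqrt{\pi e/2}$. As $K\to\infty$,
$$2-w(K)=P(|Z|\le a_K)+P(|Z|>t_K)\sim\sqrt{\frac{2\log K}{\pi K}}.$$
Equating this with $(1-2\varepsilon)/(1-\varepsilon)$ and solving for $\sqrt K$ gives the second assertion. $\square$

PROOF OF THEOREM 3.2. Suppose that $A_n$ is nonempty. Given at most $k$ of its members, partition $\mathbb R^d$ according to which density is largest, breaking ties by index. The cells belong to $\mathcal D$. Summing the inequalities that define $A_n$ shows that these members have envelope mass at most $(1+k\delta_n)/(1-\varepsilon)=w(K(\varepsilon_n))$.

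By (2) and Theorems 2.1 and 2.2, any $k$ of the sets $\{S:\Delta(S,\Sigma)\le\sqrt{K(\varepsilon_n)}\}$, with $(m,\Sigma)\in A_n$, have a common point. These sets are compact and convex in a space of dimension $k-1$. By Helly's theorem, $\mathcal S_n$ is nonempty.

The matrix $V_n$ is nonsingular. Otherwise the sample would lie in a hyperplane, whose complement belongs to $\mathcal D$ and would make $A_n$ empty. The criterion defining $T_n$ is strictly convex, so its minimizer is unique, and it equals $V_n$ if $V_n\in\mathcal S_n$. Equivariance follows from the affine invariance of $\mathcal D$.

(a) The class $\mathcal D$ is a Vapnik–Červonenkis class. Hence $E\sup_{D\in\mathcal D}|F_n(D)-F(D)|=O(n^{-1/2})$ uniformly in $F$ [van der Vaart and Wellner (1996), Sections 2.6 and 2.14]. The event
$$\Omega_n=\Big\{\sup_{D\in\mathcal D}|F_n(D)-F(D)|\le\delta_n\Big\}$$
therefore has probability tending to one, uniformly in $F$. On $\Omega_n$ the true parameter belongs to $A_n$, which gives the upper bound. For the converse, sample from $F^*$. Every matrix $S$ satisfies $\Delta(S,I_d)\,\Delta(S,\Sigma_1)\ge K(\varepsilon)$, so one of the two errors is at least $\sqrt{K(\varepsilon)}$ with probability at least $1/2$.

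(b) We may assume that the true density is $p_0=p_{0,I_d}$. The sets $\{(1-\varepsilon)p_\theta>p_0\}$ belong to $\mathcal D$. On $\Omega_n$, therefore, the nonempty set $A_n$ is contained in
$$\tilde A_n=\Big\{\theta\in\Theta:\int\big((1-\varepsilon)p_\theta-p_0\big)_+\le2\delta_n\Big\}.$$
Members of $\tilde A_n$ satisfy $\int\min(p_\theta,p_0)\ge1-\varepsilon-2\delta_n$. As in the proof of Theorem 3.1, $\tilde A_n$ is compact for large $n$. These sets decrease to $\{\theta:(1-\varepsilon)p_\theta\le p_0\}$, so Lemma A.8 gives
$$\limsup_{n\to\infty}\ \sup_{(m,\Sigma)\in\tilde A_n}\Delta(I_d,\Sigma)<\sqrt{K(\varepsilon)}.$$
Since $\Delta(V_n,I_d)\to1$ in probability, $V_n\in\mathcal S_n$ with probability tending to one.

(c) Replace fewer than $\lfloor(n-d+1)/2\rfloor$ points. Take $n$ so large that
$$\omega:=\frac{(n+d)/(2n)+\delta_n}{1-\varepsilon}<1.$$
If $A_n$ is empty, $T_n$ is the auxiliary estimator, whose eigenvalues stay bounded away from zero and infinity. Otherwise let $\theta=(m,\Sigma)\in A_n$. Any $D\in\mathcal D$ that contains at most $d$ of the original points has $F_n(D)\le(n+d)/(2n)$, and hence $P_\theta(D)\le\omega$.

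By general position, there is $r>0$, depending only on the original sample, such that every slab of half-width $r$ contains at most $d$ original points. Taking slabs centered at $m$ bounds $\lambda_{\min}(\Sigma)$ from below. Taking $D$ to be the complement of a ball that contains the original sample bounds $\lambda_{\max}(\Sigma)$ from above. Neither bound depends on the replacement points. Since $\Delta(T_n,\Sigma)\le\sqrt{K(\varepsilon_n)}$, the estimator does not break down. $\square$
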